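\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\bO}{\overline\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\ib}{\int_{\partial\Omega}}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\on}{\overline{n}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hh}{\mathcal{H}}

\begin{document}
\title{Does eventual regularity in the three-dimensional\\ chemotaxis-Navier-Stokes system survive\\ a permanent supply of oxygen?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
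\noindent
We study the system
\[
\left\{\begin{array}{rcl}
n_t+u\cdot\nabla n&=&\Delta n-\nabla\cdot(n\nabla c),\\
c_t+u\cdot\nabla c&=&\Delta c-nc,\\
u_t+(u\cdot\nabla)u&=&\Delta u+\nabla P+n\nabla\Phi,\qquad \nabla\cdot u=0,
\end{array}\right.
\]
in an arbitrary smoothly bounded domain $\Omega\subset\R^3$, with no-flux and no-slip conditions for $n$ and $u$, and with the influx condition $\partial_\nu c=\kappa(\gamma-c)$ for the oxygen. Unlike in a sealed container, the signal is then never used up, and the fluid is forced for all time.

We prove that if the mean cell density $\on$ exceeds a threshold, then all weak solutions satisfying natural energy inequalities become smooth after some time and converge exponentially to one and the same steady state. Such solutions exist for initial data of any size. No smallness of $\gamma$, $\kappa$ or $\Phi$ is assumed, and the threshold does not depend on the data.

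The limit state is a genuine convection unless the permeable part of the wall is level. As $\on\to\infty$, its velocity multiplied by $\on^{1/2}$ tends to a Stokes flow which slips along the wall with velocity $\gamma\kappa\nabla_\tau\Phi$. Thus overcrowding slows the fluid down and regularizes it, although buoyancy is proportional to the cell density.
\end{abstract}

\section{Introduction}
{\bf Chemotaxis-fluid interaction in sealed containers.}\quad
Aerobic bacteria suspended in water swim toward the oxygenated boundary and form a heavy layer there. Where the boundary is inclined, this layer slides down and sets the water in motion. To describe this {\em chemotactic Boycott effect}, Tuval et al.~\cite{tuval} introduced a model whose prototypical form is
\begin{equation}\label{0}
\left\{\begin{array}{rcll}
n_t+u\cdot\nabla n&=&\Delta n-\nabla\cdot(n\nabla c),\quad &x\in\Omega,\ t>0,\\
c_t+u\cdot\nabla c&=&\Delta c-nc, &x\in\Omega,\ t>0,\\
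u_t+(u\cdot\nabla)u&=&\Delta u+\nabla P+n\nabla\Phi,\quad\nabla\cdot u=0,\quad &x\in\Omega,\ t>0.
\end{array}\right.
\end{equation}
Here $n$ is the cell density, $c$ the oxygen concentration, $u$ the velocity, $P$ the pressure and $\Phi$ a given potential.

Most of the theory concerns the boundary condition $\partial_\nu c=0$. In bounded convex planar domains, solutions are then smooth and tend to constants \cite{win12,win14}. In three dimensions, Winkler constructed global weak solutions \cite{win16}, and proved in \cite{win17} that all {\em eventual energy solutions} become smooth and approach $(\on,0,0)$, where $\on$ is the mean of $n$; see also \cite{win23}. Recently, Shi, Wang and Yang obtained global regularity for the fluid-free problem and for the Stokes variant in $\R^3$ \cite{swy1,swy2}. The mechanism behind \cite{win17} is that a finite stock of oxygen gets exhausted, so that the force on the fluid dies out. It is pointed out there that an influx of oxygen might change the picture.

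\medskip\noindent
{\bf Oxygen influx.}\quad
In the experiments, oxygen keeps entering through the boundary. Following \cite{braukhoff,bl}, we model this by Henry's law:
\begin{equation}\label{0b}
(\nabla n-n\nabla c)\cdot\nu=0,\qquad \partial_\nu c=\kappa(x)(\gamma-c),\qquad u=0\qquad\mbox{on }\pO.
\end{equation}
Braukhoff and Tang \cite{bt} constructed global weak solutions of the three-dimensional problem with bounded energy. Much less is known about large times, even without fluid. For that case, Braukhoff and Lankeit \cite{bl} found a unique, nonconstant steady state for each mass, and left open whether it is the large time limit of solutions. Convergence to it was proved for a parabolic-elliptic simplification under smallness conditions in \cite{flm}. For prescribed boundary concentrations there are local stability results for fluid-free models \cite{hw,cls}, and eventual smoothness is known when a logistic term with small growth rate is added \cite{bw}. We know of no result on eventual regularity or stabilization of large solutions to \eqref{0}--\eqref{0b} in three dimensions.

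The difficulty is that the fluid equation now is a three-dimensional Navier-Stokes system with a large and permanent force. For such a system, eventual regularity is not available in general.

\medskip\noindent
{\bf Main results: Eventual smoothness and steady convection in dense suspensions.}\quad
We settle both questions in the regime in which the force looks largest, that of many cells. Throughout, $\Omega\subset\R^3$ is a bounded domain with $C^\infty$ boundary, not necessarily convex, and
\begin{equation}\label{coeff}
\gamma>0,\qquad 0\le\kappa\in C^\infty(\pO)\mbox{ with }\kappa\not\equiv0,\qquad \Phi\in C^\infty(\bO).
\end{equation}
Parts of the wall may thus be impermeable. Any constant sensitivity $\chi>0$ is covered upon replacing $(c,\gamma)$ by $(\chi c,\chi\gamma)$. The initial data satisfy
\begin{equation}\label{init}
0\le n_0\in L\log L(\Omega),\quad \on:=\frac1{|\Omega|}\io n_0>0,\quad 0\le c_0\in L^\infty(\Omega)\cap H^1(\Omega),\quad u_0\in L^2_\sigma(\Omega).
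\end{equation}
With the nonnegative functional
\[
\F[n,c]:=\io n\ln\frac n{\on}+\frac12\io\frac{|\nabla c|^2}{1+c}+\ib\kappa\Big\{c-\gamma-(1+\gamma)\ln\frac{1+c}{1+\gamma}\Big\},
\]
we adapt the solution concept of \cite{win17} as follows.

\begin{defi}\label{ees}
Let $K\ge1$. A global weak solution (Definition \ref{weak}) is an {\em eventual energy solution with constant $K$} if there is $T\ge0$ such that $c\le K$ a.e.\ in $\Omega\times(T,\infty)$, and such that in the sense of distributions on $(T,\infty)$,
\begin{gather}
\frac12\ddt\io|u|^2+\io|\nabla u|^2\le\io nu\cdot\nabla\Phi,\label{E1}\\
\ddt\Big\{\F[n,c]+K\io|u|^2\Big\}+\frac1K\io\Big\{\frac{|\nabla n|^2}n+|\nabla c|^4+|\nabla u|^2\Big\}\le K+K\io n+2K\io nu\cdot\nabla\Phi,\label{E2}\\
\ddt\io\Psi+\io\Big\{\nabla\Psi_n\cdot(\nabla n-n\nabla c)+\nabla\Psi_c\cdot\nabla c\Big\}+\io nc\Psi_c\le\ib\kappa(\gamma-c)\Psi_c.\label{E3}
\end{gather}
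The last inequality is required for every $\Psi=\Psi(n,c)\in C^2([0,\infty)^2)$ for which $\Psi_{nn}\ge0$ and $|\Psi_c|+|\Psi_{cc}|+(1+n)|\Psi_{nc}|+(1+n)^2\Psi_{nn}$ is bounded.
\end{defi}

For smooth solutions, \eqref{E1} and \eqref{E3} are identities. The constant $K$ can be chosen independently of the data, and in particular of the mass:

\begin{theo}\label{theo_ex}
There is $K_0=K_0(\Omega,\gamma,\kappa)\ge1$ such that for each $K\ge K_0$ and all data as in \eqref{init}, the problem \eqref{0}--\eqref{0b} has an eventual energy solution with constant $K$.
\end{theo}

This is a variant of the existence results in \cite{win16,bt}. Our main result is the following.

\begin{theo}\label{theo_main}
Assume \eqref{coeff} and let $K\ge K_0$. There is $N=N(\Omega,\gamma,\kappa,\Phi,K)$ such that for every $\on\ge N$ the following holds.

i) The problem \eqref{0}--\eqref{0b} has exactly one smooth stationary solution $(n_*,c_*,u_*)$ with $n_*\ge0$, $c_*\ge0$ and $\io n_*=\on|\Omega|$.

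ii) Let $(n,c,u)$ be any eventual energy solution with constant $K$ and mean density $\on$. Then there is $T_0>0$ such that $n$, $c$ and $u$ belong to $C^\infty(\bO\times[T_0,\infty))$ and solve \eqref{0}--\eqref{0b} classically there with some $P$. For each $k\in\N$,
\[
(n,c,u)(\cdot,t)\to(n_*,c_*,u_*)\quad\mbox{in }C^k(\bO)\qquad\mbox{exponentially fast as }t\to\infty.
\]
\end{theo}

For constant $\Phi$ and $u\equiv0$, this answers the question from \cite{bl} for all large masses and every $\gamma$. In the presence of gravity we can also identify the limit flow. We write $\nabla_\tau$ and ${\rm div}_\tau$ for the tangential gradient and divergence on $\pO$.

\begin{theo}\label{theo_slip}
Let $b\in C^\infty(\bO;\R^3)$ satisfy $b=\gamma\kappa\nabla_\tau\Phi$ on $\pO$, and let $U$ be determined by the linear problem
\begin{equation}\label{limit}
\left\{\begin{array}{ll}
\Delta\Theta=0,\qquad -\Delta U+\nabla Q=\Theta\nabla\Phi,\qquad\nabla\cdot U=0\quad&\mbox{in }\Omega,\\
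\partial_\nu\Theta=-\frac\gamma2\,{\rm div}_\tau(\kappa b),\qquad U=b&\mbox{on }\pO.
\end{array}\right.
\end{equation}
Then as $\la:=\on^{1/2}\to\infty$,
\begin{equation}\label{slip}
\big\|\la u_*-U+e^{-\la\,{\rm dist}(\cdot,\pO)}b\big\|_{H^1(\Omega)}\to0
\qquad\mbox{and}\qquad
\la\io|\nabla u_*|^2\to\frac{\gamma^2}2\ib\kappa^2|\nabla_\tau\Phi|^2.
\end{equation}
\end{theo}

Hence, if oxygen enters anywhere through an inclined part of the wall, a sufficiently dense suspension never comes to rest, whatever its initial state. This is a rigorous form of the Boycott effect. Together with Lemma \ref{lem_lin}, the two theorems also limit how far chemotaxis can stir the fluid: for {\em every} $\on>0$,
\[
\limsup_{t\to\infty}\int_t^{t+1}\io|\nabla u|^2\le C(1+\on)^{-1/2}
\]
with $C=C(\Omega,\gamma,\kappa,\Phi,K)$, and the exponent is optimal when $\kappa\nabla_\tau\Phi\not\equiv0$.

We do not exclude singularities before the time $T_0$, and we make no regularity claim for $\on<N$. The threshold $N$ is not explicit. The Dirichlet condition for $c$ and the stress-free surface used in \cite{tuval} are not covered.

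\medskip\noindent
{\bf Main ideas. Organization of the paper.}\quad
One expects a dense population to confine the oxygen to a boundary layer of width $1/\la$. However, the cells might gather in a tiny set and consume very little. A direct estimate of the buoyancy term in \eqref{E2} cannot rule this out, because it is superlinear in the mass. We therefore add the potential energy of the cells to the functional. The work done on the fluid is then controlled by the motion of the cells relative to the fluid, and the estimate becomes {\em linear} in the mass. A budget of this type is used for horizontal convection in \cite{py}. In Section \ref{s3} we deduce that $c$ becomes small and that $n/\on$ becomes bounded in $L^3(\Omega)$. These two steps use the logarithmic testing from \cite{win15} and a variant of the weighted functionals from \cite{tao,win14,win17}.

Section \ref{s4} constructs a steady state with a boundary layer. In Section \ref{s5} we compare an arbitrary solution to it by a logarithmic relative entropy, whose evolution involves only bounded coefficients. A second use of the potential energy gives an absorbing ball which is independent of $\la$, but not small. Inside this ball, a compactness argument shows that for large $\la$ the difference $n-n_*$ behaves like a passive scalar, and hence decays regardless of the flow. Sections \ref{s6}, \ref{s7} and \ref{s8} contain the proofs of Theorems \ref{theo_main}, \ref{theo_slip} and \ref{theo_ex}.

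We write $\|\cdot\|_p$ for the norm in $L^p(\Omega)$, and $L^pX$ for $L^p(I;X)$ on the time interval $I$ under consideration. We always let $\la:=\on^{1/2}$. Outside Sections \ref{s6} and \ref{s8} and the Appendix, the constants $C,C_1,\dots$ and the thresholds implicit in ``for large $\la$'' depend only on $\Omega,\gamma,\kappa,\Phi$ and $K$. ``Eventually'' means for a.e.\ $t$ beyond some time, which may depend on the solution. A function whose distributional derivative is bounded above by a locally integrable function has a right-continuous representative of locally bounded variation. We use this representative when integrating differential inequalities.

\section{Weak solutions}
\begin{defi}\label{weak}
A {\em global weak solution} of \eqref{0}--\eqref{0b} is a triple $(n,c,u)$ with $n\ge0$ and $c\ge0$ such that on each bounded interval $(0,T)$,
\[
\sqrt n\in L^\infty L^2\cap L^2H^1,\qquad c\in L^\infty L^\infty\cap L^4W^{1,4},\qquad u\in L^\infty L^2_\sigma\cap L^2H^1_0,
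\]
and such that the identities
\begin{align}
\ddt\io n\phi&=\io(nu-\nabla n+n\nabla c)\cdot\nabla\phi,\label{w1}\\
\ddt\io c\phi&=\io(cu-\nabla c)\cdot\nabla\phi-\io nc\phi+\ib\kappa(\gamma-c)\phi,\label{w2}\\
\ddt\io u\cdot\varphi&=\io(u\otimes u-\nabla u):\nabla\varphi+\io n\nabla\Phi\cdot\varphi\label{w3}
\end{align}
hold in time-integrated form, with initial values $(n_0,c_0,u_0)$, for all $\phi\in C^\infty(\bO)$ and all solenoidal $\varphi\in C_0^\infty(\Omega;\R^3)$.
\end{defi}

By interpolation, $n\in L^2L^{3/2}$, so that all integrals exist. The choice $\phi=1$ in \eqref{w1} shows that $\io n=\on|\Omega|$. By \eqref{w2} we have $c_t\in L^2(H^1)^*$. Therefore $c$ is continuous with values in $L^2(\Omega)$, and for $k\ge0$ we may test by $(c-k)_+$ to get
\begin{equation}\label{ck}
\frac12\ddt\io(c-k)_+^2+\io|\nabla(c-k)_+|^2+\io nc(c-k)_+=\ib\kappa(\gamma-c)(c-k)_+.
\end{equation}
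In particular,
\begin{equation}\label{c2}
\frac12\ddt\io c^2+\io\big\{|\nabla c|^2+nc^2\big\}\le\frac{\gamma^2}4\ib\kappa.
\end{equation}

\section{An estimate linear in the mass. Depletion of the signal}\label{s3}
In this section and in Sections \ref{s5} and \ref{s6}, $(n,c,u)$ is an eventual energy solution with constant $K$.

\begin{lem}\label{lem_lin}
For every $\on>0$, eventually
\[
\int_t^{t+1}\io\Big\{\frac{|\nabla n|^2}n+|\nabla u|^2\Big\}\le C(1+\on).
\]
\end{lem}
\begin{proof}
Let $m:=\io n$, $h:=\io\{|\nabla n|^2/n+|\nabla c|^4+|\nabla u|^2\}$ and
\[
y:=\F[n,c]+K\io|u|^2+2K\io n\,(\max\Phi-\Phi)\ge0.
\]
When \eqref{E2} is combined with \eqref{w1} for $\phi=\Phi$, the buoyancy term cancels:
\[
y'+\frac hK\le K(1+m)+2K\io(\nabla n-n\nabla c)\cdot\nabla\Phi.
\]
Since $n\nabla c=\nabla(nc)-c\nabla n$ and $0\le c\le K$, the last integral equals
\[
\io(1+c)\nabla n\cdot\nabla\Phi+\io nc\Delta\Phi-\ib nc\,\partial_\nu\Phi\le C\|n\|_{W^{1,1}(\Omega)}\le C(m+\sqrt{mh}).
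\]
Thus $y'+\frac h{2K}\le C(1+m)$. By the Jensen and Sobolev inequalities,
\begin{equation}\label{sob}
\io n\ln\frac n{\on}\le\frac m2\ln\Big\{\frac1{|\Omega|}\io\Big(\frac n{\on}\Big)^3\Big\}\le C\|n\|_3\le Cm+C\io\frac{|\nabla n|^2}n,
\end{equation}
and hence $y\le C(1+m+h)$. Gronwall's lemma shows that eventually $y\le C(1+m)$. An integration over $(t,t+1)$ completes the proof.
\end{proof}

From now on $\la\ge3$, and $\rho:=n/\la^2$ denotes the normalized density. By Lemma \ref{lem_lin}, the last inequality in \eqref{sob} and Chebyshev's inequality, there is $C_1$ such that
\begin{equation}\label{S}
S:=\{t:\ \|\rho(\cdot,t)\|_3\le C_1\}\quad\mbox{satisfies}\quad|S\cap(t,t+1)|\ge\tfrac12\quad\mbox{for all large }t.
\end{equation}
This forces the cells to be abundant in nearly all of $\Omega$, at all late times.

\begin{lem}\label{lem_coer}
For large $\la$, eventually
\begin{equation}\label{coer}
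\io\phi^2\le\eps_\la\io\big\{|\nabla\phi|^2+n\phi^2\big\}\qquad\mbox{for all }\phi\in H^1(\Omega),
\end{equation}
where $\eps_\la:=C(\ln\la)^{-2/3}$.
\end{lem}
\begin{proof}
Let $g:=-\ln(\rho+\frac1\la)$ and $y:=\io(g+\rho)$, and note that $g+\rho\ge0$. The function $\Psi=g$ is admissible in \eqref{E3}, with $\Psi_{nn}=(n+\la)^{-2}$. Young's inequality and mass conservation give
\[
y'+\frac12\io|\nabla g|^2\le\frac12\io|\nabla c|^2.
\]
For $t\in S$ we have $\frac12|\Omega|\le\int_{\{\rho\ge1/2\}}\rho\le C_1|\{\rho\ge\frac12\}|^{2/3}$. So $(g-\ln2)_+$ vanishes on a set of measure at least $1/C$, and Poincar\'e's inequality yields $y\le C+C\io|\nabla g|^2$ at such times. Consequently,
\[
y'+\frac1C{\bf 1}_S\,y\le C+\frac12\io|\nabla c|^2.
\]
By \eqref{c2} and $c\le K$, the integrals of the right side over unit intervals are eventually bounded by $C$. In view of \eqref{S}, Gronwall's lemma shows that eventually $y\le C$.

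As $g\ge\ln\frac\la2$ on $\{n\le\la\}$, it follows that $|\{n\le\la\}|\le C/\ln\la$. Now
\[
\io\phi^2\le\frac1\la\io n\phi^2+|\{n\le\la\}|^{2/3}\|\phi\|_6^2,
\]
and Sobolev's inequality gives \eqref{coer} for large $\la$.
\end{proof}

\begin{lem}\label{lem_small}
For large $\la$, eventually $\|c(\cdot,t)\|_\infty\le\frac1{100}$.
\end{lem}
\begin{proof}
By \eqref{c2} and \eqref{coer}, eventually $\io c^2\le C\eps_\la$. Because of \eqref{ck}, Lemma \ref{lem_dg} applies to $c$ with $B=\gamma\max\kappa$ and $\eta=\frac1{100}$.
\end{proof}

Smallness of $c$ allows us to propagate the bound in \eqref{S} to all times.

\begin{lem}\label{lem_L3}
For large $\la$, eventually
\begin{equation}\label{L3}
\|\rho(\cdot,t)\|_3+\int_t^{t+1}\io\big\{(1+\rho)|\nabla\rho|^2+(1+\rho)^3|\nabla c|^2\big\}\le C.
\end{equation}
\end{lem}
\begin{proof}
For $\delta\in\{1,\frac12,\frac13,\dots\}$ and $q>0$ let
\[
A(q):=\frac{q^3}{1+\delta q^3},\qquad\psi(q):=\int_0^q(q-s)\frac{A(s)}{s^2}\,ds.
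\]
Differentiation shows that $0\le qA'\le3A$ and $q^2|A''|\le6A$. Since $A(q)/q^3$ decreases, $A/6\le\psi\le q^3/6$. We fix $\zeta\in C_0^\infty([0,\infty))$ with $0\le\zeta\le\frac1{12}$ and $\zeta(c)=4c^2$ for $c\le\frac1{100}$, and set
\[
\Psi:=\psi(q)+A(q)\zeta(c),\qquad q:=1+\rho.
\]
Then $\frac12A\le q^2\Psi_{\rho\rho}\le\frac32A$. As $A$ is bounded, $\Psi$ is admissible in \eqref{E3}.

For $c\le\frac1{100}$ we have $\Psi_c\ge0$, $|q\Psi_{\rho c}|\le A/4$ and $\Psi_{cc}=8A$. With $\xi:=|\nabla\rho|/q$, the expression in braces in \eqref{E3} therefore satisfies
\begin{multline*}
\Psi_{\rho\rho}|\nabla\rho|^2+(2\Psi_{\rho c}-\rho\Psi_{\rho\rho})\nabla\rho\cdot\nabla c+(\Psi_{cc}-\rho\Psi_{\rho c})|\nabla c|^2\\
\ge A\Big(\frac12\xi^2-2\xi|\nabla c|+7|\nabla c|^2\Big)\ge A\Big(\frac14\xi^2+3|\nabla c|^2\Big).
\end{multline*}
By the trace inequality in $W^{1,1}(\Omega)$, the boundary integral is at most $C\io A(1+\xi)\le\frac18\io A\xi^2+C\io A$. Lemma \ref{lem_small} thus shows that eventually
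\[
\ddt\io\Psi+\frac18\io A\big(\xi^2+|\nabla c|^2\big)\le C\io\Psi,
\]
with $C$ independent of $\delta$. For large $t$ we integrate this over $(t_0,t_0+2)$, where $t_0\in S\cap(t-1,t)$ lies outside a null set. As $\Psi\le q^3$, the initial value is at most $C$. Fatou's lemma yields \eqref{L3} as $\delta\to0$.
\end{proof}

In particular, on late bounded time intervals $\nabla n$, $n\nabla c$ and $nu$ belong to $L^2L^2$. Hence $n_t\in L^2(H^1)^*$, and the usual chain rule is available for \eqref{w1} there.

\section{A steady state with a boundary layer}\label{s4}
We fix $d\in C^\infty(\bO)$ which is positive in $\Omega$, equals ${\rm dist}(\cdot,\pO)$ near $\pO$ and satisfies $|\nabla d|\le1$. Let $\omega:=e^{-\la d/2}$. Integration over the surfaces parallel to $\pO$, and the trace inequality on them, show that
\begin{equation}\label{layer}
\|\omega\|_p+\|\la d\omega\|_p\le C\la^{-1/p}\quad(1\le p\le\infty),\qquad\la\io\omega|\phi|\le C\|\phi\|_{W^{1,1}(\Omega)}.
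\end{equation}
The no-slip condition will enter through Hardy's inequality
\begin{equation}\label{hardy}
\|\phi/d\|_p\le C\|\nabla\phi\|_p\qquad\mbox{for }\phi\in W_0^{1,p}(\Omega),\quad p\in\{\tfrac43,2,4\}.
\end{equation}

\begin{lem}\label{lem_comp}
Let $\la$ be large, let $n\in C^0(\bO)$ satisfy $n\ge\la^2/2$, and let $u\in W_0^{1,4}(\Omega;\R^3)$ be solenoidal with $|u|\le1$. If $B>0$ and $z\in H^2(\Omega)$ satisfy
\[
|-\Delta z+u\cdot\nabla z+nz|\le B\la^2\omega\ \mbox{ in }\Omega,\qquad|\partial_\nu z+\kappa z|\le B\la\ \mbox{ on }\pO,
\]
then $|z|\le8B\omega$.
\end{lem}
\begin{proof}
We have $-\Delta\omega+u\cdot\nabla\omega+n\omega\ge(\frac{\la^2}4-C\la)\omega\ge\frac{\la^2}8\omega$ in $\Omega$, and $\partial_\nu\omega+\kappa\omega\ge\frac\la2$ on $\pO$. The claim follows on testing by $(\pm z-8B\omega)_+$.
\end{proof}

Without fluid, $ne^{-c}$ is constant in a steady state \cite{bl}. We look for a solution in which this quantity is nearly constant.

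\begin{lem}\label{lem_stat}
For large $\la$ there is a smooth stationary solution with $\io n_*=\la^2|\Omega|$ of the form $n_*=(a+\theta_*)e^{c_*}$, where $a\in\R$ and $\io\theta_*=0$, such that with $B:=8\gamma\max\kappa$,
\begin{gather}
\|\nabla\theta_*\|_4\le\la^{-1/6},\quad\|\nabla\theta_*\|_2\le\la^{-1/4},\quad0\le c_*\le B\la^{-1}\omega,\quad\|\nabla u_*\|_4\le\la^{-1/5},\label{st1}\\
|a-\la^2|\le C,\qquad|n_*-a-\theta_*|\le C\la\omega.\label{st2}
\end{gather}
\end{lem}
\begin{proof}
Let $\mathcal S$ be the set of all $(\theta,c,u)\in W^{1,4}(\Omega)\times C^0(\bO)\times W_0^{1,4}(\Omega;\R^3)$ with $\io\theta=0$ and $\nabla\cdot u=0$ which satisfy the bounds \eqref{st1}. This is a closed, bounded and convex subset of $C^0(\bO;\R^5)$.

For such a triple we put $n:=(a+\theta)e^c$, with $a$ determined by $\io n=\la^2|\Omega|$. Since $\|\theta\|_\infty\le C\la^{-1/6}$ and $\io(e^c-1)\le C\la^{-2}$, the estimates \eqref{st2} hold. In particular, $|n-\la^2|\le C\la$. Let $(\tilde\theta,\tilde c,\tilde u)$ solve the linear problems
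\begin{gather}
\io\nabla\tilde\theta\cdot\nabla\phi=\io G\cdot\nabla\phi\ \mbox{ for all }\phi\in H^1(\Omega),\quad\io\tilde\theta=0,\quad G:=(n-a)u-(e^c-1)\nabla\theta,\label{theta}\\
-\Delta\tilde c+u\cdot\nabla\tilde c+n\tilde c=0,\qquad(\partial_\nu\tilde c+\kappa\tilde c)|_{\pO}=\gamma\kappa,\nonumber\\
-\Delta\tilde u-\nabla\tilde P=f:=(n-a)\nabla\Phi-\nabla\cdot(u\otimes u),\qquad\nabla\cdot\tilde u=0,\qquad\tilde u|_{\pO}=0.\nonumber
\end{gather}
The maximum principle and Lemma \ref{lem_comp} give $0\le\tilde c\le B\la^{-1}\omega$. We next use the estimates $\|\nabla\tilde\theta\|_p\le C\|G\|_p$, $p\in\{2,4\}$, for the Neumann problem, and $\|\nabla\tilde u\|_4\le C\|f\|_{W^{-1,4}(\Omega)}$ for the Stokes problem \cite[Chapters III and IV]{galdi}. By \eqref{layer} and \eqref{hardy},
\begin{align*}
\|G\|_4&\le C\big(\|\la d\omega\|_\infty+\|\theta\|_\infty\big)\|\nabla u\|_4+C\la^{-1}\le C\la^{-1/5},\\
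\|G\|_2&\le C\big(\|\la d\omega\|_4+\|\theta\|_4\big)\|\nabla u\|_4+C\la^{-1}\le C\la^{-9/20},\\
\|f\|_{W^{-1,4}(\Omega)}&\le C\big(\|\la d\omega\|_4+\|\theta\|_4+\|u\|_\infty^2\big)\le C\la^{-1/4}.
\end{align*}
So for large $\la$ the map $(\theta,c,u)\mapsto(\tilde\theta,\tilde c,\tilde u)$ takes $\mathcal S$ into itself.

Its image is bounded in $W^{1,4}(\Omega)$, hence relatively compact in $C^0(\bO)$. The map is continuous, because uniform convergence within $\mathcal S$ implies weak convergence of $\nabla\theta$ in $L^4(\Omega)$, and thus weak convergence of the images in $W^{1,4}(\Omega)$. Schauder's theorem provides a fixed point. Since $e^c\nabla\theta=\nabla n-n\nabla c$, it yields a weak stationary solution, which is smooth by elliptic regularity.
\end{proof}

We fix such a solution for each large $\la$, and put $\rho_*:=n_*/\la^2$. From \eqref{st1}, \eqref{st2} and \eqref{layer} we record that
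\begin{equation}\label{st3}
|\rho_*-1|\le C\la^{-1}\le\tfrac12,\qquad\|d(n_*-a)\|_\infty\le C,\qquad\|d(n_*-a)\|_2\le C\la^{-1/4}.
\end{equation}

\section{Exponential attraction}\label{s5}
\subsection{A logarithmic relative entropy}
Let $\la$ be large, and consider times so late that \eqref{coer} and \eqref{L3} hold. We introduce
\[
v:=n-n_*,\qquad r:=\frac n{n_*},\qquad L:=\la^2\ln\frac{1+r}2,\qquad Z:=\la^2(c-c_*),\qquad w:=u-u_*
\]
and
\[
\Hh:=\la^2\io n_*\Big\{\frac{r-1}2-\ln\frac{1+r}2\Big\},\qquad D_Z:=\io\big\{|\nabla Z|^2+nZ^2\big\},\qquad\D:=\|\nabla L\|_2^2+D_Z+\|\nabla w\|_2^2.
\]
With $\ell:=L/\la^2$ we have $v=2n_*(e^\ell-1)$ and $\Hh=\la^2\io n_*(e^\ell-1-\ell)$. By Taylor's formula,
\begin{equation}\label{beta}
v=\beta L\quad\mbox{and}\quad\Hh=\frac14\io\tilde\beta L^2,\qquad\mbox{where $\beta$ and $\tilde\beta$ lie between $2\rho_*$ and $\rho+\rho_*$.}
\end{equation}
In particular, $\frac12\le\beta,\tilde\beta\le\rho+4$, so that both are bounded in $L^3(\Omega)$. Since $\io\beta L=\io v=0$, the mean $\overline L$ of $L$ satisfies $|\overline L|\le C\|L-\overline L\|_2$. Poincar\'e's and H\"older's inequalities now give
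\begin{equation}\label{LH}
\|L\|_{H^1(\Omega)}+\|v\|_2\le C\|\nabla L\|_2,\qquad\|v\|_{6/5}^2\le C\|L\|_2^2\le C\Hh\le C\|\nabla L\|_2^2.
\end{equation}

\begin{lem}\label{lem_rel}
There is $C_2\ge1$ such that for large $\la$, the function $\E:=\Hh+9\|Z\|_2^2+C_2\|w\|_2^2$ eventually satisfies $\E\le C\D$ and
\begin{equation}\label{rel}
\E'+\frac18\D\le2C_2\io vw\cdot\nabla\Phi.
\end{equation}
\end{lem}
\begin{proof}
The field $j_*:=\nabla n_*-n_*\nabla c_*-n_*u_*$ is solenoidal and tangential to $\pO$, and
\begin{equation}\label{flux}
\nabla n-n\nabla c-nu=n_*\nabla r+rj_*-\rho\nabla Z-nw.
\end{equation}
We test \eqref{w1} by $\la^2(\frac12-\frac1{1+r})$, whose gradient is $\frac{\nabla L}{1+r}$. As $\frac r{1+r}\nabla L$ is the gradient of a function of $r$, it is orthogonal to $j_*$ and to $w$. Therefore
\[
\Hh'+\io\rho_*|\nabla L|^2=\io\frac r{1+r}\nabla L\cdot\big\{\rho_*\nabla Z+(n_*-a)w\big\}.
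\]
By \eqref{st3} and \eqref{hardy}, $\|(n_*-a)w\|_2\le C\|\nabla w\|_2$. Hence
\begin{equation}\label{r1}
\Hh'+\frac14\|\nabla L\|_2^2\le8D_Z+C\|\nabla w\|_2^2.
\end{equation}

Next, $Z_t+u\cdot\nabla Z=\Delta Z-nZ-\la^2c_*v-\nabla\cdot(\la^2c_*w)$ with $\partial_\nu Z=-\kappa Z$. Since $\la^2c_*\le B\la\omega$, testing by $Z$ gives
\[
\frac12\ddt\|Z\|_2^2+D_Z\le B\la\io\omega(\rho+4)|LZ|+B\la\io\omega|w||\nabla Z|.
\]
We use $\la^2\rho=n$ together with \eqref{coer}, \eqref{L3}, \eqref{layer}, \eqref{hardy} and \eqref{LH} to estimate
\begin{align*}
\la\io\omega\rho|LZ|&\le D_Z^{1/2}\|\rho\|_3^{1/2}\|\omega\|_6\|L\|_6\le C\la^{-1/6}D_Z^{1/2}\|\nabla L\|_2,\\
\la\io\omega|LZ|&\le C\|L^2\|_{W^{1,1}(\Omega)}^{1/2}\|Z^2\|_{W^{1,1}(\Omega)}^{1/2}\le C\|\nabla L\|_2\|Z\|_2^{1/2}\|Z\|_{H^1(\Omega)}^{1/2}\le C\eps_\la^{1/4}D_Z^{1/2}\|\nabla L\|_2,\\
\la\io\omega|w||\nabla Z|&\le CD_Z^{1/2}\|\nabla w\|_2.
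\end{align*}
For large $\la$ it follows that
\begin{equation}\label{r2}
\ddt\|Z\|_2^2+D_Z\le\frac1{72}\|\nabla L\|_2^2+C\|\nabla w\|_2^2.
\end{equation}

Finally, we subtract from \eqref{E1} the identity \eqref{w3} with $\varphi=u_*$, and the stationary fluid equation tested by $w$. This gives
\[
\frac12\ddt\|w\|_2^2+\|\nabla w\|_2^2\le\io vw\cdot\nabla\Phi-\io w\cdot(w\cdot\nabla)u_*.
\]
The modulus of the last integral is at most $C\la^{-1/5}\|\nabla w\|_2^2$, so that
\begin{equation}\label{r3}
\ddt\|w\|_2^2+\|\nabla w\|_2^2\le2\io vw\cdot\nabla\Phi.
\end{equation}
Adding \eqref{r1}, nine times \eqref{r2} and a large multiple $C_2$ of \eqref{r3} proves \eqref{rel}. The bound $\E\le C\D$ follows from \eqref{LH} and \eqref{coer}.
\end{proof}

\subsection{An absorbing ball independent of the mass}
The right side of \eqref{rel} carries no small factor. To control it, we need the equation for $v$. From \eqref{flux} and $j_*=n_*\{\frac{\nabla\theta_*}{a+\theta_*}-u_*\}$ we obtain
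\begin{equation}\label{veq}
\ddt\io v\phi=\io(vu-J)\cdot\nabla\phi\qquad\mbox{for all }\phi\in C^\infty(\bO),
\end{equation}
where
\begin{equation}\label{J}
J:=(\rho+\rho_*)\nabla L-\rho\nabla Z+R,\qquad R:=\frac{v\nabla\theta_*}{a+\theta_*}-(n_*-a)w.
\end{equation}
By \eqref{L3}, \eqref{hardy}, \eqref{st1}, \eqref{st3} and \eqref{LH},
\begin{equation}\label{Jest}
\|R\|_1\le C\la^{-1/4}\D^{1/2}\qquad\mbox{and}\qquad\|J\|_1\le C\D^{1/2}.
\end{equation}

\begin{lem}\label{lem_ball}
For large $\la$, eventually $\E\le C$.
\end{lem}
\begin{proof}
The choice $\phi=\Phi$ in \eqref{veq} shows that
\[
\io vw\cdot\nabla\Phi=\ddt\io v\Phi+\io(J-vu_*)\cdot\nabla\Phi\le\ddt\io v\Phi+C\D^{1/2}.
\]
Hence $y:=\E-2C_2\io v\Phi$ satisfies $y'+\frac1{16}\D\le C$. By \eqref{LH} we have $|y-\E|\le C\E^{1/2}$, and so $\frac12\E-C\le y\le C\D+C$. Gronwall's lemma gives the claim.
\end{proof}

\subsection{Contraction inside the ball}
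\begin{lem}\label{lem_decay}
For large $\la$, both $\E(t)$ and $\int_t^{t+1}\D$ tend to zero exponentially as $t\to\infty$.
\end{lem}
\begin{proof}
We call a time {\em late} for a given solution if all the eventual estimates above hold beyond it. By Lemma \ref{lem_rel} and \eqref{LH}, there are $\mu>0$ and $C_3$ such that at late times
\begin{equation}\label{d1}
\E'+\mu\E+\mu\D\le C_3\|v\|_{6/5}^2\le C\E.
\end{equation}
We may assume that $\mu$ is less than the first positive Neumann eigenvalue of $-\Delta$. It suffices to find $\tau>1$ such that for large $\la$, every solution satisfies $\E(t+\tau)\le\frac12\E(t)$ at all its late times $t$.

Fix $\tau>1$ and suppose that this fails. Then there are $\la_j\to\infty$ and solutions for which, after a shift in time, $0$ is late and
\begin{equation}\label{d2}
\E_j(\tau)>\tfrac12\alpha_j^2,\qquad\mbox{where }\alpha_j:=\E_j(0)^{1/2}.
\end{equation}
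Here $0<\alpha_j\le C$ by \eqref{d1} and Lemma \ref{lem_ball}. We mark division by $\alpha_j$ with a hat, work on $(0,\tau)$, and pass to subsequences without comment.

{\em Step 1: Bounds.} By \eqref{d1}, $\E_j(t)\le e^{Ct}\alpha_j^2$, and $\alpha_j^{-2}\int_0^\tau\D_j$ is bounded. Hence $\hat L_j$ is bounded in $L^\infty L^2\cap L^2H^1$, and $\hat v_j$ is bounded in $L^\infty L^{6/5}$. By \eqref{coer}, $\hat Z_j\rightharpoonup0$ in $L^2H^1$. Since $\alpha_j\le C$, the velocities $u_j$ converge weakly in $L^2H_0^1$ to a solenoidal field $\tilde u$.

Moreover, $\rho_j-\rho_{*j}=\la_j^{-2}v_j$ tends to zero in $L^\infty L^{6/5}$ and is bounded in $L^\infty L^3$. Thus $\rho_j\to1$ and, by \eqref{beta}, $\beta_j\to2$ in $L^\infty L^2$. In particular,
\begin{equation}\label{d3}
\hat v_j-2\hat L_j\to0\qquad\mbox{in }L^2L^{3/2}.
\end{equation}

{\em Step 2: Compactness.} By \eqref{veq} and \eqref{Jest}, $\partial_t\hat v_j$ is bounded in $L^2(H^3)^*$. By the Arzel\`a-Ascoli theorem, $\hat v_j$ converges in $C^0([0,\tau];(H^3)^*)$ to some $V$. From \eqref{d3}, the bound in $L^2H^1$ and Ehrling's lemma we infer that $2\hat L_j\to V$ strongly in $L^2L^2$ and weakly in $L^2H^1$. Hence $\hat v_j\to V$ in $L^2L^{3/2}$.

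By \eqref{J}, \eqref{Jest} and Step 1, we have $\hat J_j\rightharpoonup\nabla V$ and $\hat v_ju_j\rightharpoonup V\tilde u$ in $L^1L^1$. So $V\in L^\infty L^2\cap L^2H^1$ is a weak solution of
\[
V_t+\tilde u\cdot\nabla V=\Delta V,\qquad\partial_\nu V|_{\pO}=0,\qquad\io V=0.
\]
By \eqref{LH}, $\|V(\cdot,t)\|_2\le C$ for a.e.\ $t\in(0,1)$, with $C$ independent of $\tau$.

{\em Step 3: Decay of the limit.} We have $V_t\in L^2(H^1)^*+L^1L^1$. After mollification in time we may therefore test by the bounded function $V_k:=\max\{-k,\min\{V,k\}\}$. The term $\io V_k\,\tilde u\cdot\nabla V$ vanishes, because $\tilde u$ is solenoidal. As $k\to\infty$ we obtain $\frac12\ddt\|V\|_2^2+\|\nabla V\|_2^2=0$. Thus $\|V(\cdot,t)\|_{6/5}^2\le C_4e^{-2\mu t}$, with $C_4$ independent of $\tau$ and $\tilde u$. Now \eqref{d1} and \eqref{d2} imply that
\[
\frac12\le e^{-\mu\tau}+C_3\int_0^\tau e^{-\mu(\tau-t)}\|V(\cdot,t)\|_{6/5}^2\,dt\le\Big(1+\frac{C_3C_4}\mu\Big)e^{-\mu\tau}.
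\]
This is false if $\tau$ was chosen large enough.
\end{proof}

\section{Ultimate regularity. Proof of Theorem \ref{theo_main}}\label{s6}
We now fix $\la$ so large that all of the above applies, and allow constants to depend on $\la$.

\begin{lem}\label{lem_uH1}
Eventually $\|\nabla w\|_2\le1$.
\end{lem}
\begin{proof}
Lemma \ref{lem_decay}, \eqref{L3} and the inequality $\|v\|_2\le\|v\|_{6/5}^{1/3}\|v\|_3^{2/3}$ show that
\begin{equation}\label{L2decay}
\|v\|_2+\|Z\|_2+\|w\|_2+\int_t^{t+1}\|\nabla w\|_2^2\to0\qquad\mbox{exponentially as }t\to\infty.
\end{equation}
For large $t$ we can thus pick $t_0\in(t-1,t)$ such that $\|\nabla w(\cdot,t_0)\|_2$ is as small as we wish, and such that the integrated form of \eqref{E1} holds from $t_0$ on. Then $u$ is a Leray-Hopf solution on $(t_0,\infty)$ with force $n\nabla\Phi\in L^\infty L^2$ and initial value in $H_0^1(\Omega)$.

Such data admit a local strong solution, which can be continued as long as its $H^1$ norm stays bounded. By Serrin's uniqueness theorem it coincides with $u$ \cite[Chapter V]{sohr}. Let $\mathcal A$ be the Stokes operator. Testing the equation for $w$ by $\mathcal Aw$ gives
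\[
\ddt\|\nabla w\|_2^2\le C\big(\|\nabla w\|_2^6+\|\nabla w\|_2^2+\|v\|_2^2\big).
\]
If $t$ is large, the strong solution therefore exists on $[t_0,t_0+2]$ and satisfies $\|\nabla w\|_2\le1$ there.
\end{proof}

The rest is a bootstrap by linear theory, similar to that in \cite[Section 7]{win17}.

\begin{lem}\label{lem_smooth}
There is $T_0$ such that $n$, $c$ and $u$ are smooth in $\bO\times[T_0,\infty)$, with all derivatives bounded there.
\end{lem}
\begin{proof}
All bounds below refer to the cylinders $\Omega\times(t,t+1)$ and are uniform in large $t$. We know that $u$ is bounded in $L^\infty L^6$ and $n$ in $L^\infty L^3$. With the Helmholtz projection $\mathcal P$, the Stokes semigroup satisfies
\[
\|e^{-s\mathcal A}\mathcal Pf\|_q\le Cs^{-\frac32(\frac1p-\frac1q)}\|f\|_p,\qquad\|e^{-s\mathcal A}\mathcal P\nabla\cdot f\|_q\le Cs^{-\frac12-\frac32(\frac1p-\frac1q)}\|f\|_p
\]
for $1<p<q\le\infty$ \cite{giga}. We apply the variation-of-constants formula twice, estimating $u\otimes u$ first with $(p,q)=(3,12)$ and then with $(p,q)=(6,\infty)$. This shows that $u$ is bounded.

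By \eqref{L3}, $(1+\rho)^{3/2}$ is bounded in $L^\infty L^2\cap L^2H^1$, and so $n$ is bounded in $L^5L^5$. The $L^p$ theory for the Robin problem \cite{lsu,lieberman} bounds $c$ in $W_5^{2,1}$, and hence $\nabla c$ in $L^pL^p$ for every finite $p$. Thus $n$ solves a conormal problem in divergence form whose drift $u+\nabla c$ is bounded in $L^pL^p$ for some $p>5$. By the De Giorgi-Nash-Moser estimates \cite{lsu,lieberman}, $n$ is bounded in a H\"older space.

Maximal regularity for the heat and Stokes equations \cite{gs} now bounds $c$ and $u$ in $W_p^{2,1}$ for all finite $p$. Schauder's estimates give bounds in $C^{2+\alpha,1+\alpha/2}$ for some $\alpha\in(0,1)$, first for $c$, and then for $n$, which solves
\[
n_t=\Delta n-(u+\nabla c)\cdot\nabla n-n\Delta c,\qquad\partial_\nu n=\kappa(\gamma-c)n.
\]
Since $\Omega$, $\kappa$ and $\Phi$ are smooth, the higher-order versions of these linear estimates yield the claim by induction.
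\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_main}]
Let $(n_*,c_*,u_*)$ be as in Lemma \ref{lem_stat}. Part ii) follows from Lemma \ref{lem_smooth} by interpolation with \eqref{L2decay}.

Any smooth stationary solution with $n\ge0$, $c\ge0$ and the same mass has $n>0$ by the strong maximum principle, and $c\le\gamma$ by \eqref{ck} with $k=\gamma$. By Lemma \ref{lem_ent} and the choice of $K_0$ below, it is an eventual energy solution with constant $K$. By ii) it equals $(n_*,c_*,u_*)$. This proves i).
\end{proof}

\section{The slip law. Proof of Theorem \ref{theo_slip}}\label{s7}
Let $\sigma\in C^\infty(\bO)$ be an extension of $\gamma\kappa$. In this section, $O(\cdot)$ denotes pointwise bounds that are uniform in $\la$. We repeatedly use that $\la(1-|\nabla d|^2)e^{-\la d}=O(\omega)$.

\begin{lem}\label{lem_prof}
We have $n_*-a=\theta_*+\la\sigma e^{-\la d}+O(\omega)$.
\end{lem}
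\begin{proof}
Let $z:=c_*-\la^{-1}\sigma e^{-\la d}$. Since $n_*=\la^2+O(\la)$, we have $-\Delta z+u_*\cdot\nabla z+n_*z=O(\omega)$ in $\Omega$ and $\partial_\nu z+\kappa z=O(\la^{-1})$ on $\pO$. Lemma \ref{lem_comp} gives $z=O(\la^{-2}\omega)$. We insert this into $n_*-a-\theta_*=(a+\theta_*)(e^{c_*}-1)$ and use $a+\theta_*=\la^2+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_slip}]
Changing the extension $b$, or replacing the distance by $d$, alters the function in \eqref{slip} by a term that tends to zero in $H^1(\Omega)$. We may therefore take
\[
b:=\nabla d\times Y=\sigma\big\{|\nabla d|^2\nabla\Phi-(\nabla d\cdot\nabla\Phi)\nabla d\big\},\qquad\mbox{where }Y:=\sigma\nabla\Phi\times\nabla d.
\]
Let $U_0$ solve the homogeneous Stokes system with the tangential boundary value $b$, and set
\[
W:=U_0+\la^{-1}{\rm curl}\big\{(e^{-\la d}-1)Y\big\}=U_0-e^{-\la d}b+\la^{-1}(e^{-\la d}-1)\,{\rm curl}\,Y.
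\]
This field is solenoidal, vanishes on $\pO$ and is bounded uniformly in $\la$. Up to gradients, both $-\Delta W$ and $\la^2\sigma e^{-\la d}\nabla\Phi$ equal $\la^2e^{-\la d}b+O(\la\omega+\la^{-1})$. For the latter, this is because
\[
\la^2\sigma e^{-\la d}(\nabla d\cdot\nabla\Phi)\nabla d=-\nabla\big\{\la\sigma e^{-\la d}\,\nabla d\cdot\nabla\Phi\big\}+O(\la\omega).
\]
We put $X:=\la u_*-W$ and $\Theta_\la:=\la\theta_*$. By Lemma \ref{lem_prof}, with some pressure $Q_\la$,
\begin{equation}\label{X}
-\Delta X+\nabla Q_\la=\Theta_\la\nabla\Phi+f_\la,\qquad f_\la=-\nabla\cdot\big(u_*\otimes(W+X)\big)+O(\la\omega+\la^{-1}).
\end{equation}
Here $\|f_\la\|_{H^{-1}(\Omega)}\le C\la^{-1/5}(1+\|\nabla X\|_2)$ by \eqref{layer}, \eqref{hardy} and \eqref{st1}.

Let $\mathcal TG$ denote the solution of the Neumann problem in \eqref{theta}. Then $\Theta_\la=\mathcal TG_\la$ with $G_\la:=(n_*-a)(W+X)-\la(e^{c_*}-1)\nabla\theta_*$. Using Lemma \ref{lem_prof}, \eqref{hardy}, \eqref{st1}, \eqref{st3} and $|U_0-b|\le Cd$, we find that
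\begin{equation}\label{G}
\|G_\la-G_\la^0\|_1\le C\la^{-1/4}(1+\|\nabla X\|_2),\qquad\mbox{where }G_\la^0:=\la\sigma e^{-\la d}(1-e^{-\la d})b.
\end{equation}
The fields $G_\la^0$ are bounded in $L^1(\Omega)$. Since $\int_0^\infty e^{-s}(1-e^{-s})ds=\frac12$, they converge weakly-$*$, as measures on $\bO$, to $\frac12\gamma\kappa b$ times the surface measure on $\pO$.

Now $\mathcal T$ is the adjoint of the operator which sends $h\in L^6(\Omega)$ to $\nabla\phi\in C^0(\bO)$, where $-\Delta\phi=h-\overline h$ and $\partial_\nu\phi=0$. That operator is compact by $W^{2,6}$ regularity. Hence $\mathcal T$ maps measures boundedly into $L^{6/5}(\Omega)$, and turns weakly-$*$ convergent sequences into norm convergent ones.

From \eqref{X} and \eqref{G} we first obtain $\|\nabla X\|_2\le C+C\la^{-1/5}\|\nabla X\|_2$, so that $X$ is bounded in $H_0^1(\Omega)$. Then \eqref{G} shows that $\Theta_\la\to\Theta$ in $L^{6/5}(\Omega)$, where $\Theta$ is the function in \eqref{limit} with mean zero. By \eqref{X}, $X\to U-U_0$ in $H_0^1(\Omega)$. As the last summand of $W$ tends to zero in $H^1(\Omega)$, this proves the first claim in \eqref{slip}.

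The second follows from the first, because $\la^{-1}\io|\nabla(e^{-\la d}b)|^2\to\frac12\ib|b|^2$.
\end{proof}

\section{Existence of an eventual energy solution. Proof of Theorem \ref{theo_ex}}\label{s8}
As in \cite{win16}, we modify the first two equations:
\begin{equation}\label{0F}
\left\{\begin{array}{ll}
n_t+u\cdot\nabla n=\Delta n-\nabla\cdot(nF'(n)\nabla c),\quad c_t+u\cdot\nabla c=\Delta c-F(n)c\quad&\mbox{in }\Omega,\\
(\nabla n-nF'(n)\nabla c)\cdot\nu=0,\quad\partial_\nu c=\kappa(\gamma-c)&\mbox{on }\pO.
\end{array}\right.
\end{equation}
The next lemma combines the entropy method of \cite{win12} with a boundary energy in the spirit of \cite{bt}. We take the nonsingular weight $1/(1+c)$ from \cite{swy2}.

\begin{lem}\label{lem_ent}
For each $M>0$ there is $K_1=K_1(M,\Omega,\gamma,\kappa)\ge1$ with the following property. Let $F$ be smooth and concave with $F(0)=0$ and $0\le F'\le1$. Let $u$ be smooth and solenoidal with $u|_{\pO}=0$. Then every smooth solution of \eqref{0F} with $n>0$ and $0\le c\le M$ satisfies
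\begin{equation}\label{ent}
\ddt\F[n,c]+\frac1{K_1}\io\Big\{\frac{|\nabla n|^2}n+|\nabla c|^4+|D^2c|^2\Big\}\le K_1\Big\{1+\io n+\io|\nabla u|^2\Big\}.
\end{equation}
\end{lem}
\begin{proof}
Here constants depend only on $M,\Omega,\gamma$ and $\kappa$. The function $s:=2\sqrt{1+c}$ satisfies $2\le s\le C$ and
\[
s_t+u\cdot\nabla s=\Delta s+\frac{|\nabla s|^2}s-F(n)\Big(\frac s2-\frac2s\Big),\qquad\partial_\nu s=\kappa\Big(\frac{2(1+\gamma)}s-\frac s2\Big).
\]
The time derivative of the last two terms in $\F$ equals $-\io s_t\Delta s$. With $I:=\io|\nabla n|^2/n$, that of the first equals $-I+\io\frac s2F'(n)\nabla n\cdot\nabla s$. Integrating by parts, we obtain
\begin{multline*}
\ddt\F+I+\io\Big\{|\Delta s|^2+\frac{|\nabla s|^2}s\Delta s\Big\}+\io F(n)\Big(\frac12+\frac2{s^2}\Big)|\nabla s|^2\\
\le\io\frac2sF'(n)\nabla n\cdot\nabla s+\io|\nabla u||\nabla s|^2+C\ib n.
\end{multline*}
Since $nF'(n)^2\le F(n)$, the first term on the right is at most $\frac12I+\io\frac2{s^2}F(n)|\nabla s|^2$. By the trace inequality, the last one is at most $\frac14I+C\io n$.

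Let $\mathcal M:=D^2s-\frac1s\nabla s\otimes\nabla s$ and $\mathcal B:=\ib(1+|\nabla s|^2)$. By Reilly's identity \cite[Theorem 3.1.1.1]{grisvard}, the difference $\io|\Delta s|^2-\io|D^2s|^2$ is the sum of $-2\ib\nabla_\tau s\cdot\nabla_\tau\partial_\nu s$ and curvature terms quadratic in $\nabla s$. By the boundary condition, its modulus is at most $C\mathcal B$. Furthermore,
\[
\io\frac{|\nabla s|^2}s\Delta s=\ib\frac{|\nabla s|^2}s\partial_\nu s-2\io\frac{\nabla s\cdot D^2s\nabla s}s+\io\frac{|\nabla s|^4}{s^2}.
\]
This shows that $\io\{|\Delta s|^2+\frac{|\nabla s|^2}s\Delta s\}\ge\io|\mathcal M|^2-C\mathcal B$. Rewritten in terms of $\mathcal M$, the same identity gives
\[
2\io\frac{|\nabla s|^4}{s^2}\le4\io|\mathcal M|\frac{|\nabla s|^2}s+C\mathcal B.
\]
Therefore $\Lambda:=\io\{|D^2s|^2+|\nabla s|^4\}\le C\io|\mathcal M|^2+C\mathcal B$. Finally, for each $\eta>0$ the trace and Young inequalities yield
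\[
\mathcal B+\io|\nabla u||\nabla s|^2\le\eta\Lambda+C(\eta)\Big\{1+\io|\nabla u|^2\Big\}.
\]
Taking $\eta$ small, we arrive at \eqref{ent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_ex}]
We let $K_0:=\max\{K_1(\gamma+1,\Omega,\gamma,\kappa),\gamma+1\}$ and $K\ge K_0$.

{\em Step 1: Approximation.} For $j\in\N$ let $F_j(s):=s/(1+s/j)$, and let $V_j$ be spanned by the first $j$ Stokes eigenfunctions. We couple \eqref{0F} for $F=F_j$ to the Galerkin projection of the fluid equation onto $V_j$. The initial values are the multiple of $\min\{n_0,j\}$ with mean $\on$, the function $c_0$, and the projection of $u_0$.

To solve this problem on $(0,1)$, let $(\hat n,\hat u)\in L^2L^2\times C^0([0,1];V_j)$ be given. In \eqref{0F} we replace $u$, $F(n)$ and $nF'(n)$ by the bounded functions $\hat u$, $F_j(\hat n_+)$ and $\hat n_+F_j'(\hat n_+)$. We solve first for $c$, then for $n$, and then the Galerkin system for $u$. We have $0\le c\le M:=\max\{\gamma,\|c_0\|_\infty\}$, and the $L^2$ energy estimates for $c$, $n$ and $u$ do not depend on $(\hat n,\hat u)$. The Aubin-Lions lemma and Schauder's theorem give a fixed point, and testing by $n_-$ shows that $n\ge0$.

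Repeating this on consecutive intervals, we obtain a global solution $(n_j,c_j,u_j)$. By parabolic regularity \cite{lsu,lieberman} it is smooth for $t>0$, with $n_j>0$. Moreover, $(n_j,c_j)$ is continuous at $t=0$ in $L^2(\Omega)\times H^1(\Omega)$, and \eqref{E1} holds with equality.

{\em Step 2: Estimates.} By the Gagliardo-Nirenberg inequality and mass conservation,
\[
\io n_ju_j\cdot\nabla\Phi\le\frac12\|\nabla u_j\|_2^2+C\|n_j\|_{6/5}^2\le\frac12\|\nabla u_j\|_2^2+C+C\Big(\io\frac{|\nabla n_j|^2}{n_j}\Big)^{1/2}.
\]
Together with \eqref{ent} and \eqref{E1}, this shows that on bounded time intervals $\sqrt{n_j}$ and $u_j$ are bounded in $L^\infty L^2\cap L^2H^1$, and $c_j$ in $L^4W^{1,4}\cap L^2H^2$.

The identity \eqref{ck} holds with $F_j(n_j)$ in place of $n$. Since $\kappa\not\equiv0$, the choice $k=\gamma$ shows that $\|(c_j-\gamma)_+\|_2$ decays exponentially, uniformly in $j$. Lemma \ref{lem_dg}, applied to $c_j-\gamma$, provides $T$ independent of $j$ such that $c_j\le\gamma+1$ for $t>T$. Adding $2K$ times \eqref{E1} to \eqref{ent}, we see that $(n_j,c_j,u_j)$ satisfies \eqref{E2} on $(T,\infty)$.

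{\em Step 3: The limit.} On bounded intervals, the time derivatives of $n_j$, $c_j$ and $u_j$ are bounded in $L^1(H^3)^*$, $L^2(H^1)^*$ and $L^{4/3}(H^1_{0,\sigma})^*$, respectively. By the Aubin-Lions lemma and interpolation, along a subsequence
\[
n_j\to n\ \mbox{ in }L^{3/2}L^{3/2}\cap L^2L^{6/5},\qquad c_j\to c\ \mbox{ in }L^2H^1,\qquad u_j\to u\ \mbox{ in }L^2L^2.
\]
We also have weak convergence in the spaces from Step 2. Since $\|\phi\|_{L^2(\pO)}^2\le C\|\phi\|_2\|\phi\|_{H^1(\Omega)}$, we may assume that $\sqrt{n_j}$, $c_j$ and their traces converge almost everywhere. These properties allow us to pass to the limit in the weak formulation and, by lower semicontinuity, in \eqref{E1} and \eqref{E2}.

The approximate solutions satisfy \eqref{E3} with equality, with $n_jF_j'(n_j)\nabla c_j$ and $F_j(n_j)c_j$ in place of $n\nabla c$ and $nc$. The expression in braces is a quadratic form in $\xi_j:=\nabla\ln(1+n_j)$ and $\nabla c_j$. By the assumptions on $\Psi$, its coefficients are bounded and converge almost everywhere, and the coefficient of $|\xi_j|^2$ is nonnegative. As $\xi_j$ converges weakly and $\nabla c_j$ strongly in $L^2L^2$, \eqref{E3} follows.
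\end{proof}

\section{Appendix}
We have twice used the following form of De Giorgi's lemma, in which no velocity field appears.

\begin{lem}\label{lem_dg}
For all $B\ge0$ and $\eta>0$ there is $\delta=\delta(\Omega,B,\eta)>0$ with the following property. Suppose that $z\in C^0([0,2];L^2(\Omega))\cap L^2H^1$ satisfies $\int_0^2\io z_+^2\le\delta$ and
\[
\frac12\ddt\io(z-k)_+^2+\io|\nabla(z-k)_+|^2\le B\ib(z-k)_+\qquad\mbox{for all }k\ge0.
\]
Then $z\le\eta$ a.e.\ in $\Omega\times(1,2)$.
\end{lem}
\begin{proof}
For $i\ge0$ let $t_i:=1-2^{-i}$, $z_i:=(z-\eta t_i)_+$ and $y_i:=\int_{t_i}^2\io z_i^2$. Then ${\bf 1}_{\{z_{i+1}>0\}}\le4^{i+1}\eta^{-2}z_i^2$. The trace inequality in $W^{1,1}(\Omega)$ therefore gives
\[
B\ib z_{i+1}\le\frac12\io|\nabla z_{i+1}|^2+C4^i\io z_i^2
\]
with $C=C(\Omega,B,\eta)$. Using a cut-off in time, we see that on $(t_{i+1},2)$ the squared norm of $z_{i+1}$ in $L^\infty L^2\cap L^2H^1$ is at most $C4^iy_i$. This space embeds into $L^{10/3}L^{10/3}$, so that H\"older's inequality yields $y_{i+1}\le C(4^iy_i)^{7/5}$. If $y_0$ is small enough, then $y_i\to0$.
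\end{proof}

\end{document}
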